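# Packed matrices and self-dual resolutions of connected Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foissy proved that a connected graded Hopf algebra which is free and cofree, such as WQSym, is self-dual and determined by its Hilbert series. We show that this special case governs the general one. To a graded vector space $V$ we attach a bidendriform, free and cofree Hopf algebra of packed matrices, whose self-duality is transposition. Every connected graded Hopf algebra with augmentation ideal $V$ is its homology, for an explicit differential that merges rows and splits columns. Every Hopf pairing is induced by transposition. Over any field, we obtain a bijection between isomorphism classes of Hopf algebras with a given Hilbert series and conjugacy classes of differentials with homology in degree zero. Each Hopf algebra has a unique minimal free and cofree resolution, and each nontrivial one is the homology of a signed version of WQSym.

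**Résumé.** Nous montrons que toute algèbre de Hopf graduée connexe est l'homologie d'une bigèbre bidendriforme de matrices tassées, qui ne dépend que de sa série de Hilbert et dont l'autodualité est la transposition. Les classes d'isomorphisme correspondent aux classes de conjugaison de différentielles dont l'homologie est en degré zéro. Nous établissons aussi l'existence et l'unicité des résolutions libres et colibres minimales.

## Introduction

Many combinatorial Hopf algebras were introduced to lift the theory of symmetric functions to a noncommutative setting. The model example is the algebra FQSym of permutations [MR]. It is self-dual through inversion, and symmetric functions with their Hall scalar product are recovered from it as a subquotient [PR, DHT]. The algebras of binary trees [LR] and of packed words [BZ, NT] are self-dual as well, for less visible reasons.

Foissy gave a common explanation. A bidendriform bialgebra is free and cofree [Fo1], and a free and cofree Hopf algebra is self-dual and determined by its Hilbert series [Fo2]. Mlodecki [Ml] made the bidendriform self-duality of WQSym explicit. He located the difficulty in the absence of an inversion on packed words, and proposed to look for a combinatorial theory covering all bidendriform bialgebras.

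These results leave out most Hopf algebras, including Sym, QSym, NSym and the Connes–Kreimer algebra. In general the Hilbert series does not determine the structure, and self-duality fails. We prove that rigidity and self-duality return once we pass to a resolution. *All* connected graded Hopf algebras with a given Hilbert series are homologies of *one* bidendriform bialgebra. Only the differential changes, and duality is transposition of matrices, which extends inversion of permutations.

Two ingredients come from earlier work. Hopf algebras of packed matrices go back to MQSym, which Duchamp, Hivert and Thibon showed to be self-dual [DHT]. Ours is a signed and decorated relative of it and of the algebras in [DLNTT, CGM]. Separately, Kapranov and Schechtman [KS1, KS2] arranged tensor powers of a bialgebra in matrices, multiplying in one direction and comultiplying in the other, in order to describe perverse sheaves. To our knowledge, the compatibility of these two structures is new, as are the consequences drawn here. Our minimal resolutions are modelled on Sullivan's minimal models [Su], and we build them one weight at a time, as in [Fo2]. Model structures on differential graded bialgebras were constructed by Yalin [Ya]; we do not use them.

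Section 1 fixes conventions and gives the form of Foissy's theorem that we need. Section 2 introduces the Hopf algebra $\mathcal M(V)$ of packed matrices and its transposition pairing.

In Section 3 we turn a product and a coproduct on $K\oplus V$ into an operator on $\mathcal M(V)$. Its square vanishes exactly when the bialgebra axioms hold (Theorem 12). Its homology is then the given Hopf algebra (Theorem 16), and every Hopf pairing comes from transposition (Theorem 17).

Section 4 proves that minimal resolutions exist and are unique (Theorem 22), and that packed words alone carry every nontrivial Hopf algebra (Theorem 25). It ends with the classification of Hopf algebras by differentials (Theorem 26).

## 1. Background

### 1.1. Hopf algebras with a differential

We work over a field $K$ of any characteristic. A **connected Hopf algebra** is a graded bialgebra $H=\bigoplus_{n\ge0}H_n$ with $H_0=K$ and all $H_n$ finite-dimensional. We call $n$ the **weight**. We write $H_+$ for the augmentation ideal, $\tilde\Delta$ for the reduced coproduct and $h^{[1]}\otimes\dots\otimes h^{[k]}$ for its iterates. The antipode is bijective, and Takeuchi's formula [Ta] reads
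$$S(h)=\sum_{k\ge1}(-1)^k\,h^{[1]}\cdots h^{[k]}\qquad(h\in H_+).\tag{1}$$

A **bigraded Hopf algebra** is defined in the same way, except that each weight component also has a $\mathbb Z$-grading, called the **degree** and written $|x|$. The Koszul sign rule applies to degrees and not to weights.

A **differential** is a derivation and coderivation $d$ that preserves weight, has degree $-1$ and satisfies $d^2=0$. We write $\mathcal H_i$ for homology. A differential is **pure** if its homology is concentrated in degree $0$; this homology is then a connected Hopf algebra. Two differentials are **conjugate** if a bigraded Hopf automorphism carries one to the other.

A **Hopf pairing** matches equal weights and opposite degrees, has $\langle1,1\rangle=1$, and makes each product adjoint to the other coproduct. On tensors we put $\langle x\otimes y,x'\otimes y'\rangle=(-1)^{|y||x'|}\langle x,x'\rangle\langle y,y'\rangle$. Differentials $d,d'$ are **adjoint** if
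$$\langle dx,y\rangle+(-1)^{|x|}\langle x,d'y\rangle=0 .$$

We use the following standard facts about complexes of vector spaces.

- Every linear map between homologies comes from a chain map. A chain map that is zero on homology is null-homotopic.
- Every complex is the direct sum of an acyclic complex and a complex with zero differential.
- Acyclic complexes are projective and injective. A finite-dimensional one is determined up to isomorphism by its dimension in each degree.

### 1.2. Free and cofree Hopf algebras

A bigraded Hopf algebra $M$ is free as an algebra if and only if its bar complex
$$\cdots\to M_+^{\otimes3}\to M_+^{\otimes2}\to M_+$$
is exact at $M_+^{\otimes2}$. It is then exact at every $M_+^{\otimes k}$ with $k\ge2$ (see [PP, Chapter 1]). The dual statements hold for cofreeness, meaning isomorphism with a tensor coalgebra, and the cobar complex $M_+\to M_+^{\otimes2}\to\cdots$.

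**Definition 1.** Using the bar and cobar differentials respectively, put
$$D_n(M)=\operatorname{coker}\big((M_+^{\otimes3})_n\to(M_+^{\otimes2})_n\big),\qquad Z_n(M)=\ker\big((M_+^{\otimes2})_n\to(M_+^{\otimes3})_n\big).$$
The product and the reduced coproduct give maps
$$D_n\xrightarrow{\ \mu\ }M_n\xrightarrow{\ \tilde\Delta\ }Z_n .$$
By the Hopf relation, the composite $\theta_n$ depends only on the weights below $n$, as do $D_n$ and $Z_n$.

A **factorization** of $\theta_n$ is a diagram $D_n\xrightarrow{\mu}B\xrightarrow{\tilde\Delta}Z_n$ with $\mu$ injective, $\tilde\Delta$ surjective and composite $\theta_n$. Morphisms of factorizations commute with $\mu$ and $\tilde\Delta$. We put
$$P(B)=\ker\tilde\Delta,\qquad \mathrm{IP}(B)=P(B)/(P(B)\cap\mu D_n).$$
The filtration $\mu D_n\subset\mu D_n+P(B)\subset B$ has successive quotients
$$D_n,\qquad\mathrm{IP}(B),\qquad Z_n/\theta_nD_n.\tag{2}$$
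We call $\mathrm{IP}(M)=\bigoplus_n\mathrm{IP}(M_n)$ the space of **indecomposable primitives**.

**Lemma 2.**

1. *$M$ is free and cofree if and only if each $M_n$ is a factorization of $\theta_n$.*
2. *Let $f:M\to M'$ be a morphism defined in weights below $n$. A linear map $f_n$ of degree $0$ extends it to weight $n$ if and only if $f_n\mu=\mu D_n(f)$ and $\tilde\Delta f_n=Z_n(f)\tilde\Delta$.*
3. *If $M$ is defined, free and cofree in weights below $n$, then $\theta_n$ is defined, and any factorization of it may be taken as $M_n$.*

*Proof.* The first two items restate the definitions and the criterion above. For the third, consider the free algebra on the generators of weight less than $n$. Its weight $n$ component is $D_n$. The coproduct extends to it multiplicatively, and is coassociative because it is so on generators. This defines $\theta_n:D_n\to Z_n$. For a factorization, associativity in weight $n$ holds because $\mu$ is defined on $D_n$. Coassociativity holds because $\tilde\Delta$ lands in $Z_n$, and the Hopf relation is $\tilde\Delta\mu=\theta_n$. ∎

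The next statement is a version with signs of the isomorphism theorems of [Fo2].

**Proposition 3.** *Let $M$ and $M'$ be free and cofree bigraded Hopf algebras.*

1. *If $\mathrm{IP}(M)\cong\mathrm{IP}(M')$ as bigraded spaces, then $M\cong M'$.*
2. *If $\mathrm{IP}(M)$ and $\mathrm{IP}(M')$ have the same even dimension and the same odd dimension, then $M\cong M'$ as Hopf superalgebras, that is, after forgetting weights and reducing degrees modulo $2$.*

*Proof.* (1) Suppose that $M$ and $M'$ are identified below weight $n$. Choose a graded complement $C$ of $\theta_nD_n$ in $Z_n$. After choosing lifts, $M_n=D_n\oplus\mathrm{IP}(M_n)\oplus C$, and $\tilde\Delta$ acts on the three summands by $\theta_n$, by $0$ and by inclusion. The same holds for $M'_n$. So the two factorizations are isomorphic, and Lemma 2 continues the induction.

(2) Let $\mathcal B$ be a homogeneous basis of $\mathrm{IP}(M)$, of which we remember only the parities. Lemma 2 applies equally with weights in the free commutative monoid $\Gamma$ on $\mathcal B$. We build a $\Gamma$-graded free and cofree Hopf superalgebra $F$ by induction on length. For $b\in\mathcal B$ we take $F_b=Kb$. For longer $\gamma$ we take $F_\gamma=D_\gamma\oplus C_\gamma$, where $C_\gamma$ is a complement of $\theta_\gamma D_\gamma$ in $Z_\gamma$. Then $\mathrm{IP}(F)$ has basis $\mathcal B$.

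Give each $b$ its weight and degree in $M$. This makes $F$ a bigraded Hopf algebra, isomorphic to $M$ by (1). Instead, give each $b$ the weight and degree of its partner under a parity-preserving bijection with a homogeneous basis of $\mathrm{IP}(M')$. This makes $F$ isomorphic to $M'$. ∎

### 1.3. Packed words

A word on the positive integers is **packed** if its set of letters is $\{1,\dots,m\}$ for some $m$. We write $\operatorname{pack}(w)$ for the packed word with the same relative order as $w$. In the basis $(\mathbb Q_u)$ of WQSym used in [BZ, Ml],
$$\mathbb Q_u\mathbb Q_v=\sum\mathbb Q_{u'v'},\qquad\Delta\mathbb Q_u=\sum_{i=0}^{\max u}\mathbb Q_{u|_{\le i}}\otimes\mathbb Q_{\operatorname{pack}(u|_{>i})}.$$
The first sum runs over packed words $u'v'$ such that $\operatorname{pack}(u')=u$, $\operatorname{pack}(v')=v$, and $u',v'$ have no letter in common. The dual basis is written $(\mathbb R_u)$.

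## 2. Packed matrices

In this section $V=\bigoplus_{n\ge1}V_n$ is only a graded vector space, with finite-dimensional components.

### 2.1. The Hopf algebra $\mathcal M(V)$

**Definition 4.** A **matrix** with $p$ rows and $q$ columns is a pure tensor in $(K1\oplus V)^{\otimes([p]\times[q])}$ whose entries are $1$ or homogeneous elements of $V$. A cell with entry $1$ is **empty** and is drawn as a dot. The other cells are **occupied** and form the **pattern**. The matrix is **packed** if each row and each column contains an occupied cell.

We let $\mathcal M(V)$ be the span of packed matrices, including the $0\times0$ one. Thus it is the direct sum of the spaces $V^{\otimes X}$ over all packed patterns $X$. The weight of a matrix is the total weight of its entries, and its degree is $p-q$.

To handle signs, we treat rows and columns as anticommuting letters. An **orientation** of $A$ is a word $\omega$ listing each row and each column once. We write $(A;\omega)$ for $\pm A$, with the sign of the permutation that takes $\omega$ to $r_1\cdots r_p\,c_1\cdots c_q$. The length $|\omega|$ has the parity of the degree of $A$.

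**Definition 5.** The product is
$$(A;\omega)\,(B;\omega')=\sum_C(C;\omega\omega').$$
Here $C$ is obtained by placing the columns of $A$ to the left of those of $B$, shuffling the rows of $A$ with those of $B$, and leaving the new cells empty. There is one term per shuffle.

A **cut** of $A$ is a horizontal line, possibly above or below the whole matrix, such that no column has occupied cells on both sides. Each row and each column then belongs to the top part $A'$ or to the bottom part $A''$. The coproduct is a sum over cuts, a cut contributing
$$(A;\omega'\omega'')\longmapsto(A';\omega')\otimes(A'';\omega'').$$

For nonempty $A$ and $B$, we let $A\prec B$ collect the terms of $AB$ whose last row comes from $A$, and $A\succ B$ the others. We let $\Delta_\prec(A)$ collect the nontrivial cuts that send the last column to $A'$, and $\Delta_\succ(A)$ the other nontrivial cuts.

**Example 6.** When each row and each column has exactly one occupied cell, we use the *cell orientation*, which lists the row and then the column of each occupied cell. With it there are no signs:
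$$(a)\,(b)=\begin{pmatrix}a&\cdot\\ \cdot&b\end{pmatrix}+\begin{pmatrix}\cdot&b\\ a&\cdot\end{pmatrix}.$$
For $V=Kx$, such matrices span a copy of FQSym.

Still for $V=Kx$, encode a packed word $u$ by occupying row $u_j$ in column $j$. Up to signs, these matrices multiply and comultiply like the $\mathbb Q_u$. Their transposes behave like the $\mathbb R_u$.

**Proposition 7.** *$\mathcal M(V)$ is a bigraded Hopf algebra. It is bidendriform in the sense of [Fo1], with Koszul signs, and it is free and cofree.*

*Proof.* Associativity and coassociativity are clear. A cut of a term of $AB$ amounts to a cut of $A$, a cut of $B$, a shuffle of the top parts and a shuffle of the bottom parts. Reordering $\omega_A'\omega_A''\omega_B'\omega_B''$ into $\omega_A'\omega_B'\omega_A''\omega_B''$ gives the Koszul sign. This is the Hopf relation.

The three dendriform axioms sort the terms of $ABC$ by the origin of the last row. The three dual axioms sort double cuts by the destination of the last column. The four mixed axioms sort the terms of the Hopf relation by both criteria, the last column of $AB$ being that of $B$.

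Fix a homogeneous basis of $V$ and consider matrices with entries in it. Call a nonempty one **irreducible** if it is not block diagonal with two nonempty blocks. Every packed matrix is uniquely a block diagonal sum $A_1\oplus\dots\oplus A_k$ of irreducibles. Let $\operatorname{inv}(A)$ count the pairs of occupied cells in which one cell is strictly above and strictly to the right of the other.

The product $A_1\cdots A_k$ equals $\pm A_1\oplus\dots\oplus A_k$ plus matrices with larger $\operatorname{inv}$. Indeed, a nontrivial shuffle keeps the inversions inside each block and creates one between two blocks. So the irreducibles generate freely.

Dually, the projection onto irreducibles induces a coalgebra map to the tensor coalgebra on them. It sends $A$ to the signed sum of the $B_1\otimes\dots\otimes B_l$ obtained by cutting $A$ into irreducible pieces. We have $\operatorname{inv}(B_1\oplus\dots\oplus B_l)\le\operatorname{inv}(A)$, with equality only if $A=B_1\oplus\dots\oplus B_l$. So this map is triangular with diagonal entries $\pm1$, and is an isomorphism. ∎

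### 2.2. Transposition

**Definition 8.** Let $(\,,)$ be a weight-homogeneous bilinear form on $V\times V'$. Extend it by $(1,1)=1$, with $1$ orthogonal to $V$ and $V'$. Let $A\in\mathcal M(V)$ have size $p\times q$ and $B\in\mathcal M(V')$ have size $q\times p$. For a row or column $e$ of $A$, let $e^t$ be the corresponding column or row of $B$. If $\omega=e_1\cdots e_m$, put $\omega^t=e_m^t\cdots e_1^t$. The **transposition pairing** is
$$\big\langle(A;\omega),(B;\omega^t)\big\rangle_t=(-1)^q\prod_{i,j}(a_{ij},b_{ji}).$$
It is zero on matrices of non-transposed sizes.

**Proposition 9.** *The transposition pairing is a Hopf pairing, for which $\prec$ and $\succ$ are adjoint to $\Delta_\prec$ and $\Delta_\succ$. It is nondegenerate if $(\,,)$ is, and graded-symmetric if $(\,,)$ is symmetric.*

*Proof.* Transposition turns a term of $AA'$ into a matrix with a cut whose parts are the transposes of $A$ and $A'$. Every such matrix with a cut arises once, and the last row becomes the last column. The sign $(-1)^q$ is multiplicative. The identity $(\omega\omega')^t=(-1)^{|\omega||\omega'|}\,\omega^t\omega'^t$ supplies the Koszul sign. This proves one adjunction, and the other is proved in the same way.

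Nondegeneracy is checked pattern by pattern. Exchanging $A$ and $B$ replaces $(-1)^q$ by $(-1)^p$, which gives graded symmetry. ∎

In particular, declaring a homogeneous basis of $V$ orthonormal gives an explicit bidendriform self-duality of $\mathcal M(V)$. On permutations of size $n$ it is inversion, up to the sign $(-1)^n$.

## 3. A differential for every Hopf algebra

### 3.1. Merging rows and splitting columns

Take any weight-preserving linear maps $V\otimes V\to V$ and $\delta:V\to V\otimes V$. Extend the first to a product on $H=K1\oplus V$ with unit $1$. Extend the second by $\Delta1=1\otimes1$ and $\Delta v=v\otimes1+1\otimes v+\delta v$, and write $\Delta h=h_{(1)}\otimes h_{(2)}$. No axiom is assumed yet.

**Definition 10.** To **merge** a row $r$ with the row $r'$ just below it, replace them by one row $\bar r$ with entries $a_{rj}a_{r'j}$. The orientation changes by
$$rr'\omega\mapsto\bar r\omega .$$

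To **split** a column $c$, replace it by two adjacent columns $c_L,c_R$. Each entry $h$ sends $h_{(2)}$ to the left column $c_L$ and $h_{(1)}$ to the right column $c_R$. Discard the terms in which one of these columns is empty. The orientation changes by
$$c\,\omega\mapsto c_Lc_R\,\omega .$$

Let $d_r$ be the sum of all merges, $d_c$ the sum of all splits, and $d_H=d_r+d_c$.

We shall often use the following two observations. In a nonzero term of a merge, a cell of $\bar r$ is occupied exactly when one of the two cells it comes from is. In a nonzero term of a split, a cell of $c$ is occupied exactly when one of the two cells it produces is. In particular, both operations preserve packed matrices.

**Example 11.** Let $H=K[x]$, with $x$ primitive of weight $1$. Orient the column below by $rr'c$, the row by $rc_Lc_R$, and the square matrices by cells. In weight $2$,
$$d\begin{pmatrix}x\\x\end{pmatrix}=(x^2)-\begin{pmatrix}x&\cdot\\ \cdot&x\end{pmatrix}+\begin{pmatrix}\cdot&x\\x&\cdot\end{pmatrix},$$
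$$d(x^2)=-2\begin{pmatrix}x&x\end{pmatrix},\qquad d\begin{pmatrix}x&\cdot\\ \cdot&x\end{pmatrix}=-\begin{pmatrix}x&x\end{pmatrix},\qquad d\begin{pmatrix}\cdot&x\\x&\cdot\end{pmatrix}=\begin{pmatrix}x&x\end{pmatrix}.$$
The homology is one-dimensional and lies in degree $0$.

**Theorem 12.** *The map $d_H$ is a derivation and a coderivation of $\mathcal M(V)$. It satisfies $d_H^2=0$ if and only if $H$ is a bialgebra.*

*Proof.* A merge or a split changes the length of the orientation by one. Performing it inside the second factor of $\omega'\omega''$ therefore produces the sign $(-1)^{|\omega'|}$ of the Leibniz rule. For the same reason, two operations on disjoint sets of letters carry opposite signs in the two possible orders.

*Derivation.* In a term of $AB$, the splits and the merges of two rows from the same factor give $d_H(A)B+(-1)^{|A|}A\,d_H(B)$. There remain the merges of a row of $A$ with a row of $B$. These two rows occupy disjoint columns. Exchanging them gives another shuffle with the same merged matrix and the opposite orientation. So these terms cancel in pairs.

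*Coderivation.* The cuts of a merged matrix are the cuts of the original one that do not pass between the merged rows. Hence $d_r$ is a coderivation.

Now split a column $c$ and then cut. If $c_L$ and $c_R$ go to the same side, the line was already a cut. These terms give $(d_c\otimes1+1\otimes d_c)\Delta$. Suppose instead that they go to different sides. Only the components $h\otimes1$ and $1\otimes h$ of the coproducts of the entries can then contribute. So the top part receives the upper portion of $c$, and the bottom part receives its lower portion. The two choices for the column going to the top give the same pair of matrices with opposite orientations, and they cancel.

*The square.* By looking at the numbers of rows and columns, $d_H^2=0$ is equivalent to
$$d_r^2=0,\qquad d_c^2=0,\qquad d_rd_c+d_cd_r=0.$$
Merges of disjoint pairs of rows anticommute, as do splits of distinct columns. The two ways of merging three consecutive rows have opposite signs, so they cancel if the product is associative. The two ways of splitting a column into three nonempty columns also have opposite signs, so they cancel if $\Delta$ is coassociative. Finally, a merge does not change whether a column is empty. So merges and splits anticommute if $\Delta(ab)=\Delta(a)\Delta(b)$.

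Conversely, apply the three equations to matrices of sizes $3\times1$, $1\times1$ and $2\times1$ respectively. We recover associativity, coassociativity and the Hopf relation. ∎

### 3.2. Staircases and homology

From now on $H$ is a connected Hopf algebra and $V=H_+$.

**Definition 13.** Using cell orientations, define $j:H\to\mathcal M(V)$ and $\pi:\mathcal M(V)\to H$ by
$$j(h)=\sum_{k\ge1}\begin{pmatrix}\cdot&\cdot&h^{[1]}\\ \cdot&⋰&\cdot\\ h^{[k]}&\cdot&\cdot\end{pmatrix}\quad(h\in V),\qquad\quad\pi\begin{pmatrix}h_1&\cdot&\cdot\\ \cdot&\ddots&\cdot\\ \cdot&\cdot&h_k\end{pmatrix}=h_1\cdots h_k .$$
The map $\pi$ vanishes on all other patterns, and both maps preserve units.

**Lemma 14.** *The map $j$ is a coalgebra morphism with $d_Hj=0$. The map $\pi$ is an algebra morphism with $\pi d_H=0$. Moreover $\pi j=\mathrm{Id}$.*

*Proof.* Cutting an antidiagonal matrix deconcatenates its entries, so $j$ is a coalgebra morphism. A product contains a diagonal matrix only for two diagonal factors and the trivial shuffle, so $\pi$ is an algebra morphism. An antidiagonal pattern of size at least $2$ is not diagonal, so $\pi j=\mathrm{Id}$.

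In $j(h)$, split the $i$-th entry of the term of size $k$. The letters $rc$ become $-rc_Lc_R$. Next, merge rows $i$ and $i+1$ of the term of size $k+1$. The letters $rc_Rr'c_L$ become $\bar rc_Lc_R$. By coassociativity the two results have the same entries, so they cancel. Hence $d_Hj=0$.

Suppose that $d_HA$ has a diagonal term. Then $A$ is a diagonal pattern in which one cell has been replaced by two stacked cells, with entries $a$ above $b$. Orient this portion by $rr'c$. The merge gives the entry $ab$ with orientation $\bar rc$. The split gives the diagonal entries $a,b$ with orientation $c_Lc_Rrr'=-rc_Lr'c_R$. Their images under $\pi$ cancel. ∎

Call a packed matrix a **staircase** if each row has exactly one occupied cell, and these cells move weakly to the right as we go down. Let $N$ be the span of the other packed matrices.

**Lemma 15.** *The space $N$ is an acyclic subcomplex. The matrices of sizes $0\times0$ and $1\times1$ give a quasi-isomorphism $H\to\mathcal M(V)/N$.*

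*Moreover, for every graded space $V$, with or without a Hopf structure, the Euler characteristic of $\mathcal M(V)_n$ is $\dim V_n$ for all $n\ge1$.*

*Proof.* If a merge or a split produces a staircase, then the original pattern was a staircase. So $N$ is stable under $d_r$ and $d_c$.

Consider the simplicial bar construction $p\mapsto H^{\otimes p}$ of the augmented algebra $H$. Its inner faces multiply, its outer faces apply the counit, and its degeneracies insert $1$. The nonempty columns span the simplicial subspace $X_p=\ker(\varepsilon:H^{\otimes p}\to K)$.

Fix $q\ge1$. Then $X_p^{\otimes q}$ is spanned by the $p\times q$ matrices with no empty column, and its degenerate part is spanned by those with an empty row. The outer faces vanish on packed matrices. So the normalized complex of $X^{\otimes q}$ is the span of packed matrices with $q$ columns, with differential $-d_r$.

By the Eilenberg–Zilber theorem [Mac, VIII.8], the Alexander–Whitney map from this complex to the $q$-th tensor power of the normalized complex of $X$ is a quasi-isomorphism. This map divides the rows into $q$ consecutive blocks in all possible ways. It keeps the $i$-th block of the $i$-th column and applies the counit to all other entries. It therefore kills $N$ and maps the span of staircases bijectively onto its target. So the part of $N$ with $q$ columns is its kernel, and is acyclic for $d_r$. Filtering by the number of columns, which is bounded in each weight, shows that $N$ is acyclic for $d_H$.

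A staircase with $p\ge1$ rows is a word of $p$ entries in which each of the $p-1$ gaps is marked *stay* or *step*. In $\mathcal M(V)/N$, a merge lowers $p$. A split keeps the word and changes one *stay* into a *step*, with coefficient $\pm1$. Filter by $p$. For $p\ge2$, changing the first gap exhibits the graded piece as the cone of an isomorphism, so it is acyclic. Only $p\le1$ remains, which is $H$.

For the last claim, give $V$ the zero product. The argument for $d_r$ used only the algebra structure, so $N$ has Euler characteristic $0$ in each weight. The staircases with $p\ge2$ rows cancel in pairs, by changing the first gap. ∎

**Theorem 16.** *For every connected Hopf algebra $H$, the differential $d_H$ is pure, and the homology of $(\mathcal M(H_+),d_H)$ is isomorphic to $H$ as a graded Hopf algebra.*

*Proof.* Antidiagonal matrices of size at least $2$ lie in $N$. So the composite of $j$ with the projection to $\mathcal M(V)/N$ is the quasi-isomorphism of Lemma 15. The projection is a quasi-isomorphism as well, hence so is $j$. On homology, $j$ is an isomorphism of coalgebras whose inverse $\pi$ is a morphism of algebras. ∎

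### 3.3. Hopf pairings

**Theorem 17.** *Let $\langle\,,\rangle$ be a Hopf pairing between connected Hopf algebras $H$ and $H'$, and put $(a,x)=\langle S^{-1}a,x\rangle$. For the transposition pairing built from $(\,,)$, the differentials $d_H$ and $d_{H'}$ are adjoint, and*
$$\langle j(a),j(x)\rangle_t=\langle a,x\rangle .$$

*Proof.* Since $S^{-1}$ reverses products and coproducts,
$$(ab,x)=(a,x_{(2)})(b,x_{(1)}),\qquad(a,xy)=(a_{(2)},x)(a_{(1)},y).\tag{3}$$
An upper row corresponds to a left column. So (3) says that merging is adjoint to splitting on the level of entries. Discarded terms pair to zero with packed matrices.

It remains to check the signs. Let $A$ have $q$ columns, and put $m=|\omega|$.

- Orient $A$ by $rr'\omega$ and $B$ by $\omega^tc$. The merge of $A$ contributes the sign $(-1)^q$. The split of $B$ has orientation $(-1)^{m+1}\omega^tc_Rc_L$, so it contributes $(-1)^{m+1+q}$. Here $|A|\equiv m$.
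- Orient $A$ by $c\,\omega$ and $B$ by $\omega^tr'r$. The split of $A$ contributes $(-1)^{q+1}$. The merge of $B$ has orientation $(-1)^{m+1}\omega^t\bar r$, so it contributes $(-1)^{m+1+q}$. Here $|A|\equiv m+1$.

In both cases the contributions to $\langle d_HA,B\rangle_t+(-1)^{|A|}\langle A,d_{H'}B\rangle_t$ cancel.

Finally, transposition reverses the entries of an antidiagonal matrix and respects cell orientations. For $a\in H_+$ and $x\in H'_+$, equations (3) and (1) give
$$\langle j(a),j(x)\rangle_t=\sum_k(-1)^k(a^{[k]},x^{[1]})\cdots(a^{[1]},x^{[k]})=\sum_k(-1)^k(a^{[1]}\cdots a^{[k]},x)=(Sa,x)=\langle a,x\rangle .\qquad∎$$

Sections 2 and 3 use no division. They hold over $\mathbb Z$, or over any commutative ring, when each $V_n$ is free of finite rank.

## 4. Resolutions

### 4.1. Lifting morphisms

**Definition 18.** A **resolution** of a connected Hopf algebra $H$ is a free and cofree bigraded Hopf algebra $M$, with a pure differential and an isomorphism $\mathcal H_0(M)\cong H$. It is **minimal** if the differential induces zero on $\mathrm{IP}(M)$.

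By Proposition 7 and Theorem 16, $(\mathcal M(H_+),d_H)$ is a resolution of $H$. In the presence of a differential, $D_n$, $Z_n$ and factorizations are complexes, and morphisms are required to be chain maps.

**Lemma 19.** *Let $M$ be a resolution of $H$. Then*

- *$\mathcal H_i(D_n(M))=0$ for $i<0$, and $\mathcal H_0(D_n(M))=D_n(H)$;*
- *$\mathcal H_i(Z_n(M))=0$ for $i>0$, and $\mathcal H_0(Z_n(M))=Z_n(H)$.*

*Proof.* Since $M$ is free, we have a finite exact sequence of complexes
$$\cdots\to(M_+^{\otimes3})_n\to(M_+^{\otimes2})_n\to D_n(M)\to0.$$
By the Künneth formula, $(M_+^{\otimes k})_n$ has homology $(H_+^{\otimes k})_n$, concentrated in degree $0$. So the homology of $D_n(M)$ is that of $\cdots\to(H_+^{\otimes3})_n\to(H_+^{\otimes2})_n$, with the last term placed in degree $0$. The second claim follows dually from the cobar complex. ∎

**Proposition 20.** *Let $M,M'$ be resolutions of $H,H'$, and let $\varphi:H\to H'$ be a morphism. Any morphism $f:M\to M'$ that is defined in weights below $n$, and induces $\varphi$ there, extends to a morphism inducing $\varphi$ in all weights.*

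*Proof.* It suffices to extend $f$ to weight $n$. Put
$$\alpha=\mu D_n(f):D_n(M)\to M'_n,\qquad\beta=Z_n(f)\tilde\Delta:M_n\to Z_n(M').$$
Then $\tilde\Delta\alpha=\beta\mu$. By Lemma 2, we need a chain map $g:M_n\to M'_n$ that induces $\varphi$ and satisfies $g\mu=\alpha$ and $\tilde\Delta g=\beta$. We start with any chain map $g$ inducing $\varphi$, and correct it twice by null-homotopic maps.

The map $g\mu-\alpha$ is zero on $\mathcal H_0=D_n(H)$, because $\varphi$ is multiplicative. Its target has no other homology. So $g\mu-\alpha=ds+sd$ for some $s$. As $\mu$ is injective, we can extend $s$ to $\tilde s:M_n\to M'_n$. Subtracting $d\tilde s+\tilde sd$ from $g$, we obtain $g\mu=\alpha$.

Now $\tilde\Delta g-\beta$ vanishes on $\mu D_n(M)$. It therefore defines a chain map
$$u:Q\to Z_n(M'),\qquad Q=M_n/\mu D_n(M).$$
By Lemma 19, $Q$ has no homology in negative degrees, and $H_n\to\mathcal H_0(Q)$ is onto. The target has no homology in positive degrees. In degree $0$, the map $u$ is zero on homology because $\varphi$ is comultiplicative. So $u=dt+td$ for some $t$.

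As $\tilde\Delta$ is surjective, we can lift $t$ to $\tilde t:Q\to M'_n$. Subtract from $g$ the composite of $M_n\to Q$ with $d\tilde t+\tilde td$. This keeps $g\mu=\alpha$ and gives $\tilde\Delta g=\beta$. ∎

### 4.2. Minimal resolutions

Call a factorization $B$ of $\theta_n$ **minimal** if the differential of $\mathrm{IP}(B)$ is zero.

**Lemma 21.**

1. *Every factorization is a direct sum $B\oplus E$, where $B$ is a minimal factorization and $E$ is an acyclic complex killed by $\tilde\Delta$.*
2. *A quasi-isomorphism between two minimal factorizations of $\theta_n$ is an isomorphism.*

*Proof.* (1) Let $Y$ be a factorization. Choose an acyclic summand $\bar E$ of $\mathrm{IP}(Y)$ such that the quotient has zero differential. By projectivity, $\bar E$ lifts to a subcomplex $E\subset P(Y)$, and $E\cap\mu D_n=0$. By injectivity, the projection $\mu D_n\oplus E\to E$ extends to a chain map $Y\to E$. Its kernel $B$ contains $\mu D_n$ and maps onto $Z_n$. Finally $\mathrm{IP}(B)\cong\mathrm{IP}(Y)/\bar E$.

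(2) The morphism is the identity on the first and last quotients in (2). By the five lemma, it is a quasi-isomorphism on the middle quotient. There the differentials vanish, so it is an isomorphism. ∎

**Theorem 22.** *Let $H$ be a connected Hopf algebra.*

1. *Two resolutions of $H$ are isomorphic if both are minimal, or if they have the same dimension in every weight and degree. The isomorphism can be chosen to induce the identity of $H$.*
2. *Every resolution of $H$ has a minimal resolution as a retract.*

*In particular, $H$ has a minimal resolution, unique up to isomorphism.*

*Proof.* (1) Suppose that $M$ and $M'$ have been identified below weight $n$, compatibly with $H$. Proposition 20 gives a morphism of factorizations $M_n\to M'_n$ inducing the identity of $H_n$. Write $M_n=B\oplus E$ and $M'_n=B'\oplus E'$ as in Lemma 21. The composite
$$B\to M_n\to M'_n\to B'$$
is a quasi-isomorphism of minimal factorizations, hence an isomorphism.

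If both resolutions are minimal, then $E=E'=0$. If they have the same dimensions, then $E$ and $E'$ are acyclic with the same dimensions, hence isomorphic. In both cases we obtain an isomorphism of factorizations $M_n\to M'_n$ inducing the identity of $H_n$, and the induction continues.

(2) Let $n$ be the first weight in which $M_n$ is not minimal, and write $M_n=B\oplus E$. Take the identity in weights below $n$ and the projection onto $B$ in weight $n$. By Proposition 20, this extends to an endomorphism $e$ of $M$ inducing the identity of $H$.

Fitting's lemma, applied in each weight, gives $M=I\oplus J$, with $e$ invertible on $I$ and nilpotent in each weight on $J$. In any bounded range of weights and for $k$ large, $I$ is the image of $e^k$ and the projection onto $I$ is $(e|_I)^{-k}e^k$. So $I$ is a retract of $M$ as a Hopf algebra with differential. Its bar and cobar complexes are retracts of those of $M$, so $I$ is free and cofree. On the homology of $J$, the map $e$ is both nilpotent and the identity, so $J$ is acyclic.

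Thus $I$ is a resolution of $H$. It agrees with $M$ below weight $n$, and $I_n=B$ is minimal. Repeating this step gives a decreasing sequence of retracts, and both the retracts and the retractions stabilize in each weight. Their intersection is a minimal resolution and a retract of $M$. ∎

Define the **Betti number** $b_{n,i}(H)$ as the dimension of $\mathrm{IP}(M)$ in weight $n$ and degree $i$, where $M$ is the minimal resolution. By Proposition 3, these numbers determine the bigraded Hopf algebra underlying $M$. They measure how far $H$ is from the class treated by Foissy.

**Proposition 23.** *We have $b_{n,i}(H^*)=b_{n,-i}(H)$. The Hopf algebra $H$ is cofree if and only if $b_{n,i}(H)=0$ for all $n$ and all $i<0$. It is free if and only if the same holds for all $i>0$.*

*Proof.* The space $\mathrm{IP}(M)$ is the image of the primitives in $M_+/M_+^2$. Hence $\mathrm{IP}(M^*)=\mathrm{IP}(M)^*$, and $M^*$ is the minimal resolution of $H^*$. This proves the first claim and reduces the last one to the second.

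Assume that $M$ has no negative degrees below weight $n$. Then neither do $D_n$ and $Z_n$. By (2), $M_n$ has none if and only if $\mathrm{IP}(M_n)$ has none.

By Lemma 19, the homology of $Z_n(M)$ is $Z_n(H)$, concentrated in degree $0$. Use the exact sequence
$$0\to P(M_n)\to M_n\to Z_n(M)\to0.$$
It shows that the only homology of $P(M_n)$ in negative degrees is the cokernel of $H_n\to Z_n(H)$, in degree $-1$. The kernel of $P(M_n)\to\mathrm{IP}(M_n)$ has no negative degrees. So, by minimality, this homology is the negative part of $\mathrm{IP}(M_n)$.

Therefore $\mathrm{IP}(M_n)$ has no negative part exactly when $H_n\to Z_n(H)$ is onto. Induction on $n$ proves both implications. ∎

**Example 24.** Let $H=\mathrm{Sym}$ in characteristic $0$, with power sums $p_n$. The minimal resolution agrees with $H$ up to weight $2$. In weight $3$ it has the basis
$$u\ \text{ in degree }1,\qquad p_1^3,\ p_1p_2,\ p_2p_1,\ p_3,\ w\ \text{ in degree }0,\qquad v\ \text{ in degree }-1.$$
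The elements $u$, $p_3$ and $v$ are primitive, and
$$\tilde\Delta w=p_1\otimes p_2,\qquad du=p_1p_2-p_2p_1,\qquad dw=v.$$
Indeed, this is a minimal factorization with the right homology, and the proof of Theorem 22(1) proceeds weight by weight. Thus $b_{3,1}=b_{3,0}=b_{3,-1}=1$.

### 4.3. Back to packed words

Let $\mathbf W\subset\mathcal M(Kx)$ be the span of the matrices with exactly one occupied cell in each column. By Example 6, it is WQSym in the basis $\mathbb Q$ with Koszul signs inserted, a word $u$ having the parity of its length minus its maximum. Signed structures of this kind on ordered set partitions go back to Chapoton [Ch]. In characteristic $2$, $\mathbf W$ is WQSym itself.

**Theorem 25.** *For every connected Hopf algebra $H\neq K$, there is an odd derivation and coderivation $\partial$ of $\mathbf W$, with $\partial^2=0$, whose homology is isomorphic to $H$ as a Hopf algebra.*

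*Proof.* The patterns defining $\mathbf W$ are stable under shuffles and cuts. So $\mathbf W$ is a Hopf subalgebra, and the triangularity arguments of Proposition 7 show that it is free and cofree.

Let $v\ne0$ be homogeneous. A one-row matrix $(v\ \cdots\ v)$ with $q$ entries is primitive and has degree $1-q$. It is indecomposable, because every term of a nontrivial product has at least two rows. So both $\mathrm{IP}(\mathbf W)$ and $\mathrm{IP}(\mathcal M(H_+))$ have countably infinite even and odd dimensions. By Proposition 3(2), $\mathbf W\cong\mathcal M(H_+)$ as Hopf superalgebras. Transport $d_H$ and apply Theorem 16. ∎

The map $\partial$ need not preserve the length of words.

### 4.4. Main theorem

Fix a series $h(z)=1+\sum_{n\ge1}h_nz^n$ with nonnegative integer coefficients. Let $V$ have $\dim V_n=h_n$, and declare a homogeneous basis of $V$ orthonormal. For a differential $d$ of $\mathcal M(V)$, let $d^t$ be its adjoint for the transposition pairing.

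**Theorem 26.** *Over any field, taking homology is a bijection*
$$\left\{\begin{array}{c}\text{pure differentials of }\mathcal M(V)\\ \text{up to conjugacy}\end{array}\right\}\longrightarrow\left\{\begin{array}{c}\text{connected Hopf algebras with Hilbert series }h\\ \text{up to isomorphism}\end{array}\right\}.$$
*The inverse sends $H$ to the class of $d_H$, for any graded identification $H_+\cong V$. The bijection turns $d\mapsto d^t$ into graded duality. In particular, $H$ is self-dual if and only if $d_H$ is conjugate to its transpose.*

*Proof.* If $d$ is pure, its homology has Hilbert series $h$, by the Euler characteristic computed in Lemma 15. So the map is well defined. It is surjective, with $d_H$ mapping to $H$, by Theorem 16.

Suppose that $d$ and $d'$ have isomorphic homologies. By Proposition 7, $(\mathcal M(V),d)$ and $(\mathcal M(V),d')$ are resolutions of the same Hopf algebra, and they have the same dimensions. By Theorem 22 they are isomorphic, which means that $d$ and $d'$ are conjugate.

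Finally, Proposition 9 identifies $(\mathcal M(V),d^t)$ with the graded dual of $(\mathcal M(V),d)$. So $d^t$ is a pure differential, and its homology is dual to that of $d$. ∎

## Conclusion

For an arbitrary connected Hopf algebra, the Hilbert series still determines a self-dual bidendriform bialgebra. The rest of the structure is a differential on it, unique up to conjugacy. We close with three questions that we have not settled.

### Combinatorics of minimal resolutions

The packed-matrix resolution is explicit, but the minimal one is extracted from it by making choices. Is there a combinatorial description of the minimal resolutions of Sym, NSym and QSym, or of their Betti numbers?

### Explicit differentials on packed words

Theorem 25 rests on a non-explicit isomorphism between $\mathbf W$ and $\mathcal M(V)$. Can the biplane forests of [Ml] be used to write one down, and hence to give formulas for $\partial$?

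### Differentials that are not pure

Theorem 12 expresses the bialgebra axioms as one equation in the graded Lie algebra of biderivations of $\mathcal M(V)$. It would be interesting to compare the other solutions of this equation with the homotopy bialgebras of [Mar].
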